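\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\fp}{{\rm f.p.}\!\int\!\frac{d\omega}{2\pi}\,}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\title{Electromagnetic Form Factors of the SU(3) Octet Baryons\\
in the Chiral Quark-Soliton Model beyond the Adiabatic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electric and magnetic form factors of the octet baryons are derived from
the zero-mode integral of the SU(3) chiral quark-soliton model. All terms of
order $N_c$ and $N_c^0$ in the current are kept, and the strange quark mass is
included to all orders. Frequency integrals over sums of quark levels replace
the time-ordered rotational corrections and supply the recoil correction. The
Gell-Mann--Nishijima formula holds without any subtraction, which resolves the
quantization paradox of the model. The formulas give the exact answer, to this
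order, in three solvable cases. The time-ordering and the symmetry-conserving
prescriptions do not.
\end{abstract}
\maketitle

\section{Introduction}

The chiral quark-soliton model, or semibosonized Nambu--Jona-Lasinio (NJL)
model, describes a baryon as $N_c$ valence quarks which polarize the Dirac sea
and are bound by the resulting hedgehog field~\cite{dpp,review}. Spin, flavor
and momentum are restored by an integral over the orientation and the position
of the soliton. Calculations of form factors start from this zero-mode integral.

Kim, Blotz, Polyakov and Goeke~\cite{kbpg} obtained in this way the
electromagnetic form factors of the whole octet. They expanded to first order
in the angular velocity and in the strange quark mass $m_s$, and left out the
mixed terms. A large part of their result comes from the time ordering of
collective operators, an effect found earlier in SU(2)~\cite{ww,chr} and
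criticized in Ref.~\cite{sw}.

In SU(3) the time ordering leads to a paradox: it shifts the proton charge away
from one. Prasza\l owicz, Watabe and Goeke~\cite{pwg} analyzed the problem and
noted that the calculation might be incomplete at its own order. Finding no
theoretical solution, they proposed to discard the offending terms so as to
match the nonrelativistic quark model. This symmetry-conserving prescription is
used in later SU(3) calculations, for example Ref.~\cite{lsv}. A recent
calculation of the nucleon form factors~\cite{lck} also rests on the
first-order time-ordered expansion.

Several methods go beyond linear order in $m_s$. Yabu and Ando~\cite{ya}
diagonalize a given collective Hamiltonian exactly. Callan and
Klebanov~\cite{ck} describe hyperons as kaons bound to the soliton, and their
method has been carried over to the NJL model~\cite{war}. The rigid-oscillator
expansion~\cite{kk} treats rotations into the strange directions as small
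vibrations. It is also known, from the discussion of exotic baryons, that these
rotations are not slow at large $N_c$~\cite{cohen}.

In this paper we evaluate the zero-mode integral of Ref.~\cite{kbpg} without
assuming that the motion is slow and without expanding in $m_s$. We use the
variables of Ref.~\cite{kk}, but keep the full frequency dependence of the
quark determinant. The tool is a one-loop determinant, the correlation energy
of the random phase approximation~\cite{rs}; such fluctuations have been
applied to the mass of the NJL soliton in Ref.~\cite{warq}. The results are
Eqs.~(\ref{GE}) and (\ref{GM}). They show that the time-ordered terms are only
one part of the correction at their order. The remaining parts restore the
charges, and they give a definite expression for the disputed terms at every
$Q^2$. As in Ref.~\cite{kbpg}, fluctuations of the shape of the soliton are not
included. The work is analytic, and we do not evaluate the formulas for a
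self-consistent profile.

Section II sets up the expansion. Section III gives the electric form factors
and treats the charge paradox. Section IV gives the magnetic form factors, and
Sec.~V is a summary. Appendix A derives the kernels, and Appendix B contains
the solvable cases.

\section{The general formalism}

The one-quark Hamiltonian is $H=H_0+w$, with
\begin{equation}
H_0=\vec\alpha\cdot\vec p+\beta(M+\hat m),\qquad
w=\beta M\,(U_0^{\gamma_5}-1),
\end{equation}
where $\hat m={\rm diag}(\bar m,\bar m,m_s)$ and $U_0$ is the SU(2) hedgehog.
The operator $w$ acts on $u$ and $d$ quarks only. The strange levels are plane
waves of energy $\pm[p^2+(M+m_s)^2]^{1/2}$, and this is the only place where
$m_s$ enters. We write $t_a=\tau_a/2$ for isospin and $P_d$, $P_s$ for flavor
projectors. The Hamiltonian commutes with the grand spin (angular momentum plus
isospin) and with parity. It also commutes with $\Theta$, the product of time
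reversal and the isospin rotation $i\tau_2$.

The occupied levels $m$ are the sea and the valence level. We assume that a gap
$E_g$ separates them from the empty levels $n$, and put $E_{nm}=E_n-E_m$. Let
$\rho$ project on the occupied levels, and let $\langle W\rangle$ denote
$\tr\rho W$ with the vacuum value subtracted.

The matrix elements of a quark bilinear $O$ are generated by
\begin{equation}
\int{\cal D}A\,{\cal D}\vec Z\;e^{-N_cS},\qquad
S=-{\rm Sp}\log\left[\partial_\tau+H_0+A\,w(\vec x-\vec Z)A^\dagger
+\lambda O\right],
\label{Z}
\end{equation}
where $A(\tau)\in$ SU(3). The boundary conditions fill the levels $m$, so that
valence and sea are treated together. We let $N_c\to\infty$ at fixed
strangeness, $m_s$ and $Q^2$. The nucleon mass in the definition of $G_M$ is
regarded as a unit and is not counted as a power of $N_c$.

Two definitions are needed to make Eq.~(\ref{Z}) meaningful. First, we regulate
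the quark loop by $w\to F(|\vec p\,|)\,w\,F(|\vec p\,|)$ with a smooth, rapidly
falling $F$. This keeps all the symmetries above and makes the level sums
converge. Second, $A$ and $\vec Z$ have no kinetic terms, so the measure
produces terms proportional to $\delta(\tau=0)$. We integrate symmetrically
over frequencies and discard these terms, as in dimensional regularization.

We parametrize the orientation by
\begin{equation}
A=R\,e^X,\qquad R\in{\rm SU(2)},\qquad
X=\sum_{f=u,d}\left(\kappa_f|s\rangle\langle f|
-\kappa_f^*|f\rangle\langle s|\right).
\end{equation}
Consider first small fluctuations, with $R=e^{i\vec\theta\cdot\vec t}$. A real
coordinate $\theta$ changes $H$ by $\theta V+\frac12\theta^2V_2$, and a complex
one by $\kappa V+\kappa^*V^\dagger+|\kappa|^2V_2$. The vertices are
\begin{equation}
\begin{array}{llll}
\mbox{rotation }(r):& g=t_3,& V=i[g,w],& V_2=-[g,[g,w]],\\
\mbox{translation }(t):\;& g=p_3,& V=i[g,w],\quad& V_2=-[g,[g,w]],\\
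\mbox{kaon }(K):& g=|s\rangle\langle d|,\quad& V=gw,&
V_2=gwg^\dagger-\frac12\{P_d,w\}.
\end{array}
\label{vert}
\end{equation}
The other directions follow by grand spin symmetry. The kaon vertex shown
carries grand spin $K_3=+1/2$. Different modes do not mix, and none acquires an
expectation value, because of strangeness, parity and grand spin conservation.

The quadratic part of $S$ is $\frac12\int\frac{d\omega}{2\pi}|\theta|^2
\Pi(i\omega)$ or $\int\frac{d\omega}{2\pi}|\kappa|^2\Pi(i\omega)$, where
(Appendix A)
\begin{equation}
\Pi(z)=\tr\rho V_2-\sum_{n,m}\left[\frac{|V_{nm}|^2}{E_{nm}-z}
+\frac{|V_{mn}|^2}{E_{nm}+z}\right].
\label{Pi}
\end{equation}
When $H$ is replaced by $H+\lambda W$ at fixed vertices, $\Pi$ changes by
$\lambda\Gamma(z;W)$. With $i,j,k$ running over all levels and $f_i=0,1$ their
occupation numbers,
\begin{align}
\Gamma(z;W)&=\sum_{i,j}W_{ji}\Big\{(V_2)_{ij}\frac{f_i-f_j}{E_i-E_j}
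+\sum_k\big[(V^\dagger)_{ik}V_{kj}{\cal R}_{ijk}(z)
+V_{ik}(V^\dagger)_{kj}{\cal R}_{ijk}(-z)\big]\Big\},
\label{Gam}\\
{\cal R}_{ijk}(z)&=\frac1{E_i-E_j}\left[\frac{f_i-f_k}{E_i-E_k+z}
-\frac{f_j-f_k}{E_j-E_k+z}\right].\nonumber
\end{align}
Limits are understood at $E_i=E_j$.

For rotations and translations, $V=i[g,H]$ and $\Pi(0)=0$. Hence
\begin{equation}
N_c\Pi_{r,t}(z)=-z^2I(z),\qquad
I(z)=2N_c\sum_{n,m}\frac{E_{nm}|g_{nm}|^2}{E_{nm}^2-z^2}.
\label{I}
\end{equation}
The static value $I(0)$ is the moment of inertia $I_1$ or the inertial mass of
the soliton. Both kernels are positive for $z=i\omega\neq0$.

For the kaon we make two assumptions. The soliton is stable in the strange
directions, $\Pi_K(0)>0$. The hyperons are bound, which means that $\Pi_K$ has
a zero $\omega_K$ between $0$ and the threshold $M+m_s-E_{\rm val}$. Both hold
for small $m_s-\bar m>0$ if the sigma term $\langle\beta\rangle$ is positive
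(Appendix A). The SU(3) limit is always taken from this side.
Equation~(\ref{Pi}) shows that $\Pi_K$ is concave below threshold, so
$\omega_K$ is unique and $\Pi_K'(\omega_K)<0$. It also shows that
\begin{equation}
{\rm Re}\,\Pi_K(i\omega)\ge\Pi_K(0)>0 .
\label{pos}
\end{equation}
Thus $\kappa=O(N_c^{-1/2})$, and it describes a doublet of bosons with energy
$\omega_K$ and strangeness $-1$. A baryon of strangeness $-n_s$ contains $n_s$
of them, with total grand spin $K=n_s/2$.

The variables $R$ and $\vec Z$ feel no restoring force, and their slow motion
must be kept nonlinear. We separate the scales in the usual way~\cite{bs}.
Choose $\eta$ with $E_g/N_c\ll\eta\ll E_g$. Write
$R=R_0e^{i\vec\theta\cdot\vec t}$ and $\vec Z=\vec Z_0+\vec\zeta$, where
$\vec\theta$ and $\vec\zeta$ contain the frequencies above $\eta$. In the frame
of $R_0$ and $\vec Z_0$ the slow variables enter only through
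\begin{equation}
W=\vec\Omega\cdot\vec t-\dot{\vec Z}_0\cdot\vec p
+\lambda R_0^\dagger\,O(\vec x+\vec Z_0)\,R_0 ,
\label{W}
\end{equation}
where $R_0^\dagger\dot R_0=i\vec\Omega\cdot\vec t$ in real time. The fast
variables see $W$ as a static perturbation. We need the energy shift that it
causes.

The Gaussian integral over the fast modes contributes
$\frac12\int\frac{d\omega}{2\pi}\Gamma/\Pi$ for each real coordinate and
$\int\frac{d\omega}{2\pi}\Gamma/\Pi$ for each complex one. Only the grand spin
scalar part of $W$ survives the sum over directions. For rotations and
translations the integrand has a double pole at $\omega=0$, so that
\begin{equation}
\int_{|\omega|>\eta}\frac{d\omega}{2\pi}\,\frac{\Gamma}{\Pi}
=\frac{N_c\Gamma(0;W)}{\pi\eta\,I(0)}+\fp\frac{\Gamma}{\Pi}+O(\eta).
\label{match}
\end{equation}
Here the finite part is defined by taking the even part of the integrand and
subtracting its $1/\omega^2$ pole and its constant limit at infinity. The
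remaining integral converges at both ends.

The first term of Eq.~(\ref{match}) is exactly what the modes above $\eta$ give
for a \emph{rigid} body. Its propagator is $1/(I(0)\omega^2)$, and its vertex
$N_c\Gamma(0;W)$ is the second derivative of the classical current along the
orbit. We therefore account for this term by quantizing the rigid body at all
frequencies, and $\eta$ drops out. What remains, for a scalar $W$, is
$\Delta=\Delta_r+\Delta_t+\Delta_K$ with
\begin{equation}
\Delta_{r,t}[W]=\frac32\,\fp\frac{\Gamma_{r,t}(i\omega;W)}{\Pi_{r,t}(i\omega)},
\qquad
\Delta_K[W]=2\,\fp\frac{\Gamma_K(i\omega;W)}{\Pi_K(i\omega)} .
\label{Delta}
\end{equation}

Each bound kaon adds the shift of the zero of $\Pi_K$,
\begin{equation}
\gamma[W]=-\frac{\Gamma_K(\omega_K;W)}{\Pi_K'(\omega_K)} .
\label{gamma}
\end{equation}
By the Wigner--Eckart theorem, the first-order energy shift is then the operator
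\begin{equation}
{\cal A}[W]=
\begin{cases}
N_c\langle W\rangle+\Delta[W]+n_s\gamma[W], & W\mbox{ a scalar},\\
2\gamma[W_3]\,K_a, & W=W_a\mbox{ a vector},\\
0, & \mbox{higher rank}.
\end{cases}
\label{A}
\end{equation}
The second-order shift is needed only at leading order, where it is
$-\frac12N_c\chi(W,W)$ with
\begin{equation}
\chi(W,W')=\sum_{n,m}\frac{W_{mn}W'_{nm}+W'_{mn}W_{nm}}{E_{nm}} .
\end{equation}
Every further loop costs a factor $1/N_c$. So does every further slow time
derivative, since $\Omega$ and $\dot Z_0$ are $O(1/N_c)$. The terms left out
therefore contribute to the current at order $1/N_c$.

The collective Lagrangian is minus the energy shift. At $\lambda=0$ its
rotational part is
\begin{equation}
L=\tfrac12I_1\vec\Omega^{\,2}-c\,\vec\Omega\cdot\vec K,\qquad
c=2\gamma[t_3].
\end{equation}
The canonical momentum is $\vec{\cal J}=I_1\vec\Omega-c\vec K$. The spin is
$\vec J=\vec{\cal J}+\vec K$ and the isospin is $T_a=-D_{ab}{\cal J}_b$, where
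$R_0^\dagger t_aR_0=D_{ab}t_b$. This is the structure familiar from
Ref.~\cite{ck}.

The term linear in $\lambda$ gives the current. Products of velocities and
coordinates are now symmetrized, because the time nonlocality has been absorbed
into $\Delta$. The term with $\dot{\vec Z}_0$ is then proportional to the sum
of the initial and final momenta, and it vanishes in the Breit frame. The
integral over $\vec Z_0$ gives the Fourier transform. With
$O'=R_0^\dagger OR_0$ we are left with
\begin{equation}
\hat O={\cal A}[O']-\frac{N_c}{2I_1}
\left\{{\cal J}_a+cK_a,\;\chi(t_a,O')\right\}+O(1/N_c).
\label{master}
\end{equation}

We need three matrix elements in the states with $J=J_3=1/2$:
\begin{equation}
k_B=2\langle K_3\rangle_B,\qquad D_B=\langle D_{33}\rangle_B,\qquad
d_B=\langle D_{3a}K_a\rangle_B .
\end{equation}
Within an isospin multiplet $\vec{\cal J}^{\,2}=T(T+1)$ and
$D_{ab}=-T_a{\cal J}_b/T(T+1)$. The projection theorem gives
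$k_B=\frac23[\frac34+K(K+1)-T(T+1)]$, and $D_B$ and $d_B$ follow. For the
transition we use $|\Sigma^0\rangle=2D_{3a}K_a|\Lambda\rangle$, which is
normalized. The values are listed in Table~\ref{tab}.

\section{The electric properties of the octet baryons}

The quark charge matrix is $t_3+q$ with $q=\frac16-\frac12P_s$. Let
$\hat e=j_0(Qr)$. The electric form factor is the matrix element of
$O=(t_3+q)\hat e$, so that $O'=q\hat e+D_{3a}t_a\hat e$. The first term is a
grand spin scalar and $t_a\hat e$ is a vector. We define
\begin{equation}
{\cal B}(Q^2)=\langle\hat e\rangle,\qquad
{\cal I}_1(Q^2)=N_c\chi(t_3,t_3\hat e),
\end{equation}
with ${\cal B}(0)=1$ and ${\cal I}_1(0)=I_1$. Equation~(\ref{master}) then gives
\begin{equation}
G_E^B(Q^2)=\frac{N_c}{6}{\cal B}+\Delta[q\hat e]+n_s\gamma[q\hat e]
+T_3\frac{{\cal I}_1}{I_1}
+d_B\left(2\gamma[t_3\hat e]-c\,\frac{{\cal I}_1}{I_1}\right)+O(1/N_c).
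\label{GE}
\end{equation}
The $\Sigma^0\Lambda$ transition is given by the term with $d_B$ alone. No
expansion in $m_s$ has been made.

We now compute the charges. At $Q^2=0$ the last bracket vanishes by the
definition of $c$. For $W=1$ all $\Gamma$ vanish, since only energy differences
enter Eq.~(\ref{Pi}). The perturbation $\lambda P_s$ shifts the strange levels
by $\lambda$ and changes no wave function. It leaves $\Pi_{r,t}$ unchanged and
turns $\Pi_K(z)$ into $\Pi_K(z-\lambda)$. Hence
\begin{equation}
\Gamma_K(z;P_s)=-\Pi_K'(z).
\label{ward}
\end{equation}
It follows that $\gamma[P_s]=1$ and
\begin{equation}
\Delta[P_s]=-\frac1{\pi i}\Big[\log\Pi_K(z)\Big]_{-i\infty}^{\,i\infty}=0 .
\label{wind}
\end{equation}
The last equality holds because $\Pi_K$ has the same limit at both ends and, by
Eq.~(\ref{pos}), cannot wind around the origin. For every $m_s$ we thus obtain
\begin{equation}
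G_E^B(0)=T_3+\frac12\left(\frac{N_c}{3}-n_s\right)=T_3+\frac Y2 .
\end{equation}
The integrand of Eq.~(\ref{wind}) falls as $1/\omega^2$, so the charges do not
depend on the treatment of the $\delta(0)$ terms.

To locate the source of the paradox, take $m_s=\bar m$. Appendix A gives, for a
scalar $W$,
\begin{align}
N_c\Pi_K(z)&=-\tfrac12N_cz-2z^2I_2(z),\qquad
I_2(z)=\frac{N_c}{2}\sum_{n,m}\left[\frac{|g_{nm}|^2}{E_{nm}-z}
+\frac{|g_{mn}|^2}{E_{nm}+z}\right],
\label{PiK}\\
\Gamma_K(z;W)&=\Gamma_K(0;W)+z\,b_K(z)-\frac{2z^2}{N_c}\,
\partial_\lambda I_2(z).
\label{GamK}
\end{align}
The function $b_K$ is given in Eq.~(\ref{bK}), and $I_2\equiv I_2(0)$ is the
usual kaonic moment of inertia. The three terms of Eq.~(\ref{GamK}) are of
order zero, one and two in the angular velocity.

The time-ordered commutator is the middle term combined with the free-rotator
propagator $-1/(2z^2I_2)$. Indeed, $z$ times this propagator is the Fourier
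transform of the sign of the time difference. For $W=P_s$ one has
$N_cb_K=4I_2(z)$, and this term gives the strange quark number
\begin{equation}
-\frac4{I_2}\,{\rm P}\!\!\int\frac{d\omega}{2\pi}\frac{I_2(i\omega)}{i\omega}
=-2\,\frac{I_2^{(-)}}{I_2},\qquad
I_2^{(-)}=\frac{N_c}2\sum_{n,m}\frac{|g_{nm}|^2-|g_{mn}|^2}{E_{nm}} .
\end{equation}
This is the spurious charge in Eq.~(34) of Ref.~\cite{pwg}, at large $N_c$. The
integral receives its contribution from $\omega\sim E_{nm}$, where the static
inertia may not be used. At such frequencies the term of second order in the
angular velocity is also of order $N_c^0$. With both effects included, the
numerator is the derivative of the denominator and the spurious charge
disappears.

The symmetry-conserving prescription amounts to a different truncation. It uses
a local rotator with symmetrized operators, that is, it sets $I_2(z)\to I_2$
and $\Gamma_K\to\Gamma_K(0)+zb_K(0)$. The truncated kernel has zeros at $z=0^+$
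and $z=-N_c/4I_2$. Partial fractions in Eq.~(\ref{Delta}) give
\begin{equation}
\Delta_K^{\rm ad}[W]=4\Gamma_K(0;W)-\frac{N_c}{2I_2}\,b_K(0).
\label{ad}
\end{equation}
This truncation requires $N_c/4I_2\ll E_{nm}$, and both sides are of order
$N_c^0$. For $I_2=0.5$--$0.7$~fm~\cite{kpg} the left side is $210$--$300$~MeV.
The lowest $E_{nm}$ is about $220$~MeV for $M=420$~MeV and
$E_{\rm val}\simeq204$~MeV~\cite{lck}.

The difference is seen most clearly in the strange form factor of the nucleon.
The rotation and translation vertices do not act on strange quarks, so
\begin{equation}
G_E^s(Q^2)=\Delta_K[P_s\hat e]+O(1/N_c)
\label{Gs}
\end{equation}
for any $m_s$. In the SU(3) limit Eq.~(\ref{ad}) gives instead
\begin{equation}
G_E^{s,{\rm ad}}(Q^2)=2\left[{\cal B}(Q^2)-\frac{{\cal I}_2(Q^2)}{I_2}\right],
\label{Gsad}
\end{equation}
where ${\cal I}_2(Q^2)=N_cb_K(0)/4$ is the Fourier transform of the density of
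$I_2$. This is the large-$N_c$ limit of the usual expression, in which
$\langle D_{88}\rangle_N=1-6/N_c+\dots$ Both forms vanish at $Q^2=0$.

A soliton without a Dirac sea has no antiquarks, so its nucleon contains no
strange quarks at all. Appendix B shows that Eq.~(\ref{Gs}) then vanishes
identically, whereas Eq.~(\ref{Gsad}) can be of order one. The
symmetry-conserving prescription thus repairs the charge but not the form
factor. Reference~\cite{kbpg} attributed part of the large difference between
the SU(2) and SU(3) results for $G_E^n$ to kaonic terms. A numerical evaluation
of Eq.~(\ref{Gs}) is needed to see how much of that contribution survives.

\section{The magnetic properties of the octet baryons}

The magnetic form factor is the matrix element of $O=(t_3+q)\hat\mu_3$ at
$J_3=1/2$, where
\begin{equation}
\hat\mu_i=3M_N\,\frac{j_1(Qr)}{Qr}\,(\vec r\times\vec\alpha)_i .
\end{equation}
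Now $O'=q\hat\mu_3+D_{3a}t_a\hat\mu_3$. The operator $q\hat\mu_i$ is a vector.
The tensor $t_a\hat\mu_i$ consists of the scalar $\delta_{ai}\hat\mu_V$, with
$\hat\mu_V=\frac13t_b\hat\mu_b$, a vector $\vec t\times\vec{\hat\mu}$, and a
part of rank two. The rank-two part does not contribute to Eq.~(\ref{master}).
Neither does $\vec t\times\vec{\hat\mu}$, because it is even under $\Theta$
while $\vec K$ and $\vec t$ are odd.

With ${\cal X}(Q^2)=N_c\chi(t_3,q\hat\mu_3)$ and
$\vec{\cal J}+c\vec K=\vec J-(1-c)\vec K$, we find
\begin{align}
G_M^B(Q^2)={}&D_B\Big(N_c\langle\hat\mu_V\rangle+\Delta[\hat\mu_V]
+n_s\gamma[\hat\mu_V]\Big)-\frac{\cal X}{2I_1}\nonumber\\
&+k_B\left(\gamma[q\hat\mu_3]+(1-c)\frac{\cal X}{2I_1}\right)+O(1/N_c).
\label{GM}
\end{align}
The $\Sigma^0\Lambda$ transition is given by the term with $D_B$, at $n_s=1$.
The dependence on the baryon has the form required by the general $1/N_c$
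analysis~\cite{jm}. What the model adds are the coefficient functions.

The relation to the earlier rotational correction follows from Appendix A,
which gives
\begin{equation}
\Delta_{r,t}[W]=\frac32\,\fp\left[
\frac{N_c\langle[g,[g,W]]\rangle}{z^2I(z)}+\frac{N_c\,b(z)}{I(z)}
+\frac{\partial_\lambda I(z)}{I(z)}\right]_{z=i\omega},
\label{three}
\end{equation}
where
\begin{equation}
b(z)=2\sum_{n,m}\frac{g_{mn}[g,W]_{nm}-[g,W]_{mn}g_{nm}}{E_{nm}^2-z^2}.
\label{b}
\end{equation}
Suppose that we replace $I(z)$ by $I(0)$ and drop the last term. The first term
then has no finite part, and the second gives
\begin{equation}
\Delta^{\rm to}[W]=\frac{3N_c}{2I(0)}\sum_{n,m}
\frac{g_{mn}[g,W]_{nm}-[g,W]_{mn}g_{nm}}{E_{nm}} .
\label{to}
\end{equation}
For $g=t_3$ and $W=\hat\mu_V$ this is the time-ordered term ${\cal Q}_1/I_1$ of
Ref.~\cite{kbpg}. All three terms of Eq.~(\ref{three}) are of order $N_c^0$, so
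no power of $1/N_c$ controls this replacement.

The translations were left out of the time ordering in Ref.~\cite{kbpg},
although they enter at the same order. They give the center-of-mass correction
$\Delta_t$ to both form factors. Applying Eq.~(\ref{to}) to them would not be
enough: for the harmonic oscillator it gives twice the exact correction, while
Eq.~(\ref{three}) gives the exact one (Appendix B).

In the SU(3) limit $\omega_K\to0$ and $\gamma[W]=2\Gamma_K(0;W)$.
Equation~(\ref{Gam0}) then gives
\begin{equation}
\gamma[t_3\hat e]=-\gamma[q\hat e]=\tfrac12{\cal B},\qquad c=1,\qquad
\gamma[q\hat\mu_3]=-\gamma[\hat\mu_V]=\langle\hat\mu_V\rangle .
\label{su3}
\end{equation}
These values depend only on $\Gamma_K(0)$ and $\Pi_K'(0)$, which the local
rotator reproduces. At order $N_c^0$ the local rotator therefore misses only
\begin{equation}
\delta[W]=\Delta_r[W]+\Delta_t[W]+\Delta_K[W]-\Delta_K^{\rm ad}[W].
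\label{delta}
\end{equation}

This allows us to correct the SU(3)-symmetric formulas of Ref.~\cite{kbpg} while
keeping their collective wave functions. Let
$D_{Qa}=\frac12(D_{3a}+D_{8a}/\sqrt3)$ denote the octet Wigner functions used
there. At large $N_c$ and fixed strangeness, $2\sqrt3D_{Q8}\to1$ and
$2D_{Q3}\to D_{33}$. One removes the time-ordered terms ${\cal Q}_1/I_1$ and
${\cal Q}_2/I_2$ and adds
\begin{equation}
\delta G_E^B=2\sqrt3\,\langle D_{Q8}\rangle_B\,\delta[q\hat e],\qquad
\delta G_M^B=2\,\langle D_{Q3}\rangle_B\,\delta[\hat\mu_V].
\label{cov}
\end{equation}
The result is exactly SU(3) covariant, has the correct charges, and agrees with
Eqs.~(\ref{GE}) and (\ref{GM}) through order $N_c^0$. In particular, the
disputed term ${\cal Q}_2/I_2$ is replaced by the difference
$\Delta_K-\Delta_K^{\rm ad}$. This difference vanishes in the one-orbital quark
model, the limit to which Ref.~\cite{pwg} matched, but not in general.
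Symmetry breaking is included to all orders by adding the change of
Eqs.~(\ref{GE}) and (\ref{GM}) between $\bar m$ and $m_s$.

\section{Summary and conclusion}

We have evaluated the zero-mode integral for the electromagnetic current of the
octet baryons through order $N_c^0$ and to all orders in $m_s$. The form factors
are given by Eqs.~(\ref{GE}) and (\ref{GM}), in terms of the level sums
(\ref{Pi}) and (\ref{Gam}). They include the recoil of the soliton and the
frequency dependence of its inertia.

The quantization paradox comes from keeping one of several terms of the same
order. In the complete expression the shift of the charge is a winding number,
and it vanishes for a stable soliton. The same expression fixes the correction
at $Q^2\neq0$, where charge conservation gives no guidance and the
symmetry-conserving prescription fails.

The result has the following limits. It is complete for the integral over
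orientation and position only. Changes of the shape of the soliton, such as the
relaxation of the kaon tail, enter the full meson integral at the same order.
The action is taken as given, without additional terms of order $m_s^2$. The
stability and binding of the kaon mode are assumed at the physical $m_s$. Away
from $Q^2=0$ the values depend on the regulator and on the definition of the
measure. We have established the positivity and convergence of the kernels for
a momentum cutoff, not for the proper-time scheme of Ref.~\cite{kbpg}. Finally,
whether the new terms improve the agreement with experiment can be decided only
by evaluating them for a self-consistent profile.

\appendix
\section{The derivation of the kernels}

To second order, a time-dependent perturbation $\delta H$ changes $S$ by
\begin{equation}
\int d\tau\,\tr\rho\,\delta H(\tau)-\int_{\tau>\tau'}\!\!d\tau\,d\tau'
\sum_{n,m}\delta H_{mn}(\tau)\,\delta H_{nm}(\tau')\,e^{-E_{nm}(\tau-\tau')}.
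\end{equation}
Inserting the vertices (\ref{vert}) and modes $e^{-i\omega\tau}$ gives
Eq.~(\ref{Pi}) with $z=i\omega$.

Let $G(\epsilon)=(\epsilon-H)^{-1}$, and integrate upward along a vertical line
through the gap. For imaginary $z$, Eq.~(\ref{Pi}) can be written as
\begin{equation}
\Pi(z)=\int\frac{d\epsilon}{2\pi i}\,\tr\!\left[V_2G(\epsilon)
+V^\dagger G(\epsilon+z)\,V\,G(\epsilon)\right],
\end{equation}
with the contour closed to the left. The variation of each resolvent is $GWG$,
and
\begin{equation}
\int\frac{d\epsilon}{2\pi i}\,
\frac1{(\epsilon-E_i)(\epsilon-E_j)(\epsilon+z-E_k)}={\cal R}_{ijk}(z).
\end{equation}
Varying $G(\epsilon)$ in the second term gives the term with ${\cal R}(z)$ in
Eq.~(\ref{Gam}). Varying $G(\epsilon+z)$ gives the one with ${\cal R}(-z)$. The
result continues analytically to real $z$ below threshold.

Now let $g$ commute with $H_0$, and work in the eigenbasis of
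$H_\lambda=H+\lambda W$. For rotations and translations
$V=i[g,H_\lambda]-i\lambda[g,W]$. To first order in $\lambda$,
\begin{equation}
|V_{nm}|^2=E_{nm}^2|g_{nm}|^2
+\lambda E_{nm}\left(g_{mn}[g,W]_{nm}-[g,W]_{mn}g_{nm}\right).
\end{equation}
We insert this into
\begin{equation}
\Pi(z)-\Pi(0)=-2z^2\sum_{n,m}\frac{|V_{nm}|^2}{E_{nm}(E_{nm}^2-z^2)} .
\end{equation}
A static rotation of $w$ is equivalent to the opposite rotation of $W$, so
$\Pi(0)=-\lambda\langle[g,[g,W]]\rangle$. The terms of order $\lambda^0$ give
Eq.~(\ref{I}), and those of order $\lambda$ give Eq.~(\ref{three}).

For the kaon at $m_s=\bar m$ we have $V=[g,H_\lambda]+\lambda C$ with
$C=[W,g]$. Thus $V_{nm}=-E_{nm}g_{nm}+\lambda C_{nm}$ and
$V_{mn}=E_{nm}g_{mn}+\lambda C_{mn}$. We insert these into
\begin{equation}
\Pi_K(z)-\Pi_K(0)=-z\sum_{n,m}\frac1{E_{nm}}
\left[\frac{|V_{nm}|^2}{E_{nm}-z}-\frac{|V_{mn}|^2}{E_{nm}+z}\right]
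\end{equation}
and use
\begin{equation}
\sum_{n,m}\left(|g_{nm}|^2-|g_{mn}|^2\right)=\langle P_d-P_s\rangle=\frac12 .
\end{equation}
A scalar $W$ does not change this number, since it conserves the light and
strange quark numbers and leaves $\langle t_3\rangle=0$. We obtain
Eqs.~(\ref{PiK}) and (\ref{GamK}), with
\begin{equation}
b_K(z)=2\sum_{n,m}\left[\frac{{\rm Re}(g_{nm}^*C_{nm})}{E_{nm}-z}
+\frac{{\rm Re}(g_{mn}^*C_{mn})}{E_{nm}+z}\right].
\label{bK}
\end{equation}

The static value $\Gamma_K(0;W)$ is the coefficient of $|\kappa_d|^2$ in
$\langle e^{-X}We^X\rangle$. For any $W$ that conserves strangeness,
\begin{equation}
\Gamma_K(0;W)=\left\langle gWg^\dagger+g^\dagger Wg
-\tfrac12\{P_d+P_s,W\}\right\rangle .
\label{Gam0}
\end{equation}
The choice $W=\beta P_s$ gives
$\Pi_K(0)=\frac12(m_s-\bar m)\langle\beta\rangle+\dots$ Since
$\Pi_K'(0)=-\frac12$, we find
$\omega_K=(m_s-\bar m)\langle\beta\rangle+\dots$ This establishes the two
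assumptions of Sec.~II for small $m_s-\bar m$.

\section{Three solvable cases}

The derivation used only the symmetries of $H_0$ and $w$ and the stated
assumptions. We can therefore test it on nonrelativistic Hamiltonians for which
the answer is known. Below, $P_0$ projects on the spin-isospin singlet of the
light quarks.

We first note a simple case of Eq.~(\ref{three}). Suppose that all pairs with
$g_{nm}\neq0$ have the same energy $E$, which $\lambda W$ shifts by
$\lambda\,\delta E$. Then $I(z)\propto1/(E^2-z^2)$. The first two terms are
combinations of $1/z^2$ and a constant, and have no finite part. The third is a
constant minus $2E\,\delta E/(E^2+\omega^2)$. Hence
\begin{equation}
\Delta_{r,t}[W]=-\tfrac32\,\delta E .
\label{pole}
\end{equation}

\emph{One orbital.} Take a single spatial orbital, with $H_0=\delta m\,P_s$,
$w=-\varepsilon P_0$ and $\hat\mu_i=\sigma_i$. Each set of spin and flavor
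quantum numbers occurs once, so symmetry forces the exact states to be those of
the SU(6) quark model.

The operator $\hat\mu_V$ equals $-\frac12$ in the singlet and $\frac16$ in the
triplet. Equation~(\ref{pole}) gives $\Delta_r[\hat\mu_V]=-1$. The kaon kernel is
\begin{equation}
\Pi_K(z)=\frac\varepsilon2\,\frac{\delta m-z}{\varepsilon+\delta m-z}.
\end{equation}
A scalar $W$ only shifts its argument, so $\Delta_K=0$ as in Eq.~(\ref{wind}).
The same is true of $\delta m$, so Eq.~(\ref{su3}) holds for all $\delta m$.
Since $(\sigma_3)_{nm}=-2(t_3)_{nm}$, we have ${\cal X}=-I_1/3$.
Equation~(\ref{GM}) becomes
\begin{equation}
G_M^B=-\tfrac12(N_c+2-n_s)D_B+\tfrac16-\tfrac12k_B .
\end{equation}
At $N_c=3$ this gives
\begin{equation}
(p,n,\Lambda,\Sigma^+,\Sigma^0,\Sigma^-,\Xi^0,\Xi^-)
=\left(1,-\tfrac23,-\tfrac13,1,\tfrac13,-\tfrac13,-\tfrac23,-\tfrac13\right),
\end{equation}
which are the eight SU(6) values.

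For $W=\hat\mu_V$ and $\delta m=0$ one has $\Gamma_K(0)=\frac14$,
$b_K(0)=1/2\varepsilon$ and $I_2=N_c/4\varepsilon$. Thus
$\Delta_K^{\rm ad}=0$, and the symmetry-conserving prescription is correct
here. Full time ordering is not, since $I_2^{(-)}=I_2$ gives the wrong charge.

\emph{The oscillator.} Take $H_0=p^2/2m_q$ and $w=\frac12m_qE^2x^2$, and
integrate over $\vec Z$ only. The integral is Gaussian for any $N_c$ and
replaces $\vec Z$ by the center of mass. With $a^2=1/(m_qE)$, the exact form
factor of the quark number is~\cite{tb}
\begin{equation}
N_c\exp\left[-\frac{Q^2a^2}{4}\left(1-\frac1{N_c}\right)\right]
=\left(N_c+\frac{Q^2a^2}{4}+\dots\right)e^{-Q^2a^2/4}.
\end{equation}
The operator $\hat e$ has the value $e^{-Q^2a^2/4}$ in the ground state and
$(1-Q^2a^2/6)\,e^{-Q^2a^2/4}$ in the first excited level.
Equation~(\ref{pole}) gives
\begin{equation}
\Delta_t[\hat e]=\frac{Q^2a^2}{4}\,e^{-Q^2a^2/4},
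\end{equation}
in agreement with the exact result. Equation~(\ref{to}) gives
$\frac32a^2\langle[p_3,[p_3,\hat e]]\rangle=\frac12Q^2a^2e^{-Q^2a^2/4}$, which
is twice as large. The prescriptions of Refs.~\cite{kbpg,pwg}, which leave out
the translational term, give zero.

\emph{A soliton without a sea.} Take $H_0=p^2/2m_q+\delta m\,P_s$ and
$w=u(r)P_0$, with one bound orbital $\phi$. The strange quark number is
conserved and cannot be negative, so $G_E^s=0$ exactly in the nucleon.

Let $G_s(z)=(p^2/2m_q+\delta m-E_{\rm val}-z)^{-1}$ and
$|v\rangle=V|{\rm val}\rangle$. Then
\begin{equation}
\Pi_K(z)=\tr\rho V_2-\langle v|G_s(z)|v\rangle,\qquad
\Gamma_K(z;P_s\hat e)=\langle v|G_s(z)\,\hat e\,G_s(z)|v\rangle .
\end{equation}
The kernel decreases with real $z$ and vanishes at $z=\delta m>0$. For
${\rm Re}\,z\le0$ we have ${\rm Re}\,\Pi_K(z)\ge\Pi_K(0)>0$, and $\Gamma_K$ is
analytic and $O(z^{-2})$. Closing the contour to the left shows that
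Eq.~(\ref{Gs}) vanishes at every $Q^2$, as it must.

In Eq.~(\ref{Gsad}), at $\delta m=0$,
\begin{equation}
{\cal B}=\langle\phi|\hat e|\phi\rangle,\qquad
\frac{{\cal I}_2}{I_2}=\frac{\langle\phi|\hat e\,G_s(0)|\phi\rangle}
{\langle\phi|G_s(0)|\phi\rangle}.
\end{equation}
In the limit of a short-range well, $\phi\propto e^{-kr}/r$ and
$G_s(0)\phi\propto e^{-kr}$. This gives
\begin{equation}
G_E^{s,{\rm ad}}(Q^2)=2\left[\frac{2k}{Q}\arctan\frac{Q}{2k}
-\frac{4k^2}{Q^2+4k^2}\right].
\end{equation}
At $Q=2k$ this equals $\pi/2-1\simeq0.57$. The corresponding mean square strange
radius is $-2/k^2$, four times the mean square radius of the orbital in
magnitude, although the true value is zero.

\begin{table}[h]
\caption{The collective matrix elements in Eqs.~(\ref{GE}) and (\ref{GM}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Baryon & $n_s$ & $T$ & $K$ & $k_B$ & $D_B$ & $d_B$\\
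\hline
$N$       & 0 & $1/2$ & 0     & 0      & $-2T_3/3$ & 0\\
$\Lambda$ & 1 & 0     & $1/2$ & 1      & 0         & 0\\
$\Sigma$  & 1 & 1     & $1/2$ & $-1/3$ & $-T_3/3$  & $T_3/2$\\
$\Xi$     & 2 & $1/2$ & 1     & $4/3$  & $2T_3/9$  & $4T_3/3$\\
$\Sigma^0\Lambda$ & 1 & -- & $1/2$ & 0 & $1/3$     & $1/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
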